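\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\pp{\mathfrak p}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}

\title{Exceptional orthogonal systems which are not of hypergeometric type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using a ladder operator, we construct a Sturm--Liouville problem of Heun type all of whose eigenfunctions are Laurent polynomials. There is one for each degree $n\not\equiv 2 \pmod 3$, and they are orthogonal and complete with respect to a positive measure. By expanding quotients of theta functions, we also construct, for each even integer $N\ge4$, a Sturm--Liouville problem with algebraic coefficients and a complete orthogonal system of algebraic eigenfunctions. We prove that none of these problems can be obtained from a hypergeometric or confluent hypergeometric equation by algebraic changes of variable, gauge transformations and Darboux transforms. In particular, the Bochner-type theorem for exceptional orthogonal polynomials does not extend to Laurent polynomials.
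\end{abstract}

\section{Introduction}
Bochner's theorem \cite{Bo} implies that the Hermite, Laguerre and Jacobi polynomials are the only orthogonal polynomials, with one polynomial of each degree, which are eigenfunctions of a second order differential operator. When some degrees are allowed to be missing one finds the exceptional orthogonal polynomials \cite{GKM1}. Dur\'an \cite{Du} constructed exceptional Charlier and Hermite polynomials by means of Casorati and Wronskian determinants (for the Hermite case see also \cite{GUGM}), and showed that they come from the classical families through Darboux transforms. G\'omez-Ullate, Kamran and Milson \cite{GKM2} had conjectured that exceptional polynomials always arise in this way. For systems with finitely many missing degrees, this was proved by Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM1}; see \cite{GGM2} for the resulting classification in the Jacobi case.

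This theorem is an instance of a wider pattern. The known Sturm--Liouville problems with a complete system of algebraic eigenfunctions (up to a common factor) are all solved by the hypergeometric equation or by a confluent form of it, after a change of variable and some Darboux transforms. The solvable potentials of Natanzon \cite{Na} and the integrable rational potentials classified by Combot \cite{Co} are built from the same equations. For the next case, the Heun equation, what one usually finds is quasi-exact solvability: a given operator has only finitely many eigenfunctions in closed form \cite{Tu}. It is then natural to ask whether the classical families are the only source of complete systems.

We show here that they are not. Our first example is the operator
\begin{equation}\label{T}
T=\frac{x^2(3x-1)(x-3)}{3(x-1)^2}\,\partial^2+\frac{x(3x^2-8x+1)}{2(x-1)^2}\,\partial ,\qquad \partial=\frac{d}{dx}.
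\end{equation}
The equation $Ty=\lambda y$ has four regular singular points, $0$, $1/3$, $3$ and $\infty$. Write
$$
\sigma=\{0,1,3,4,6,7,\dots\}=\{n\in\NN: n\not\equiv2 \ (\mathrm{mod}\ 3)\}.
$$

\begin{theorem}\label{main}
For each $n\in\sigma$ there is a Laurent polynomial $p_n$, with extreme powers $x^n$ and $x^{-n}$, such that $Tp_n=n(n+\frac12)p_n$. The functions $p_n$, $n\in\sigma$, are orthogonal and complete with respect to the weight
\begin{equation}\label{w}
w(x)=\frac{3(x-1)^2}{x^{3/2}(3x-1)^{1/4}(3-x)^{3/4}},\qquad \frac13<x<3 .
\end{equation}
The equation $Ty=\lambda y$ is not of hypergeometric type.
\end{theorem}

The last statement is meant in a strong sense (Definition \ref{defh}). We allow any algebraic change of variable and any intertwining operator with algebraic coefficients, and both may depend algebraically on $\lambda$. The first eigenfunctions are $p_0=1$, $p_1=3x-2-9/x$ and
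$$
28p_3=2835x^3-5670x^2-4935x-3940-\frac{3339}{x}-\frac{2646}{x^2}+\frac{2079}{x^3}.
$$

The paper is arranged as follows. Section 2 contains the preliminaries, among them a test for hypergeometric type which uses only the values of the spectral parameter at which logarithms appear. In Section 3 we construct the Laurent polynomials $p_n$ by means of a ladder operator which raises $n$ by three. In Section 4 we prove the rest of Theorem \ref{main}.

In Sections 5 and 6 we show that this example is not isolated. Let $N\ge4$ be even, let $K$ be the complete elliptic integral and define on $(0,\pi)$
\begin{equation}\label{varrho}
\varrho(t)=\begin{cases}\sin t\cos t\,\sd^2\!\big(K(\sin t)/N,\sin t\big),& 0<t<\pi/2,\\[2pt]
|\cot t|\,/\cn^2\!\big(K(\sin t)/N,\sin t\big),& \pi/2<t<\pi .\end{cases}
\end{equation}
This is an algebraic function of $\cos t$. In a suitable variable the equation
\begin{equation}\label{eqt}
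-(\varrho y')'=n^2\varrho y
\end{equation}
is regular, with analytic coefficients, at the midpoint of the interval. We give a generating function for algebraic solutions $M_n^N$, $n\ge1$, of \eqref{eqt} (Theorem \ref{th5}), and we prove that they are orthogonal and complete with respect to $\varrho$ (Theorem \ref{th61}). None of these equations is of hypergeometric type (Theorem \ref{th62}), and they fall into infinitely many equivalence classes (Corollary \ref{cor6}). For $N=4$ the eigenfunctions are again Laurent polynomials.

These results do not contradict \cite{GGM1}, since our eigenfunctions have poles of growing order at more than one point. Notice also that each of our weights vanishes at one interior point.

We now indicate the closest earlier work. Potentials with higher order ladder operators are known to be related to the sixth Painlev\'e equation; see \cite{ELW} and \cite{MP}, where in the latter regular rational potentials are realized by exceptional Jacobi polynomials. We found our examples by looking instead at algebraic solutions, which are classified in \cite{LT}. The operator \eqref{T} was suggested by the octahedral solutions \cite{Boa}, and \eqref{varrho} by the solutions of Picard \cite{Hi,Maz}. The proofs below make no use of this connection. Equations on modular curves which depend on a parameter and are solved by integrals of theta functions appear in \cite{Ma,GP}. Single equations of geometric origin which are not hypergeometric appear in \cite{Kr,BM}. As far as we know, no complete orthogonal system of the present kind has been found before.

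We do not obtain a classification, and we leave it as a problem.

\medskip\noindent
\textsl{Problem.} Find all Sturm--Liouville problems with a complete system of algebraic eigenfunctions. Are there, up to equivalence, only finitely many besides those of hypergeometric type and those attached to Picard's solutions?

\section{Preliminaries}

\subsection{Sturm--Liouville problems}
We will use the following known result; see \cite{AM} and \cite[Ch.~4]{Ze}.

\begin{lemma}\label{weyl}
Let $P,w$ be positive almost everywhere in an interval, with $1/P$ and $w$ integrable. The problem $-(Py')'=\lambda wy$, with the condition $y=0$ or $Py'=0$ at each endpoint, has simple eigenvalues $0\le\lambda_0<\lambda_1<\cdots$. Its eigenfunctions form a complete orthogonal system in $L^2(w)$, and
$$
\#\{j:\sqrt{\lambda_j}\le X\}\sim\frac X\pi\int\sqrt{w/P}\,dx,\qquad X\to\infty .
$$
\end{lemma}

\subsection{Equations of hypergeometric type}
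Consider a family of equations
\begin{equation}\label{fam}
y''+a_1(x,n)y'+a_0(x,n)y=0,
\end{equation}
whose coefficients are polynomials in $n$ and algebraic functions of $x$. We regard them on the compact Riemann surface of the coefficients, whose points we call places.

\begin{definition}\label{defh}
The family \eqref{fam} is of hypergeometric type if there exist a Gauss or Kummer equation, with parameters algebraic in $n$, and algebraic functions $\phi,A,B,r$ of $(x,n)$, with $\partial_x\phi\ne0$, such that for generic $n$
\begin{equation}\label{tr}
Y\mapsto e^{\int r\,dx}\big(A\,Y(\phi)+B\,Y'(\phi)\big)
\end{equation}
is a bijection from the solutions of that equation onto the solutions of \eqref{fam}.
\end{definition}

Higher derivatives of $Y$ can be eliminated by means of its equation. Hence this class is closed under algebraic changes of variable, gauge transformations and Darboux transforms with algebraic coefficients. It contains the classical equations, Natanzon's equations and, by \cite{GGM1}, all exceptional operators with finitely many missing degrees.

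We say that a Fuchsian equation has a logarithm at a place if its local monodromy there is not diagonalizable. The local monodromy is then a parabolic element of the projective monodromy group, and its only fixed point is the line of solutions without logarithm. If two parabolic elements have nontrivial powers which commute, they have the same fixed point.

\begin{lemma}\label{test}
Let \eqref{fam} be Fuchsian and of hypergeometric type. Let $\pp$ be a place at which the difference of the exponents is a nonconstant affine function of $n$. Then there is an arithmetic progression $\Lambda=n_0+d\ZZ$ such that, for all large real $n$:
\begin{enumerate}
\item if there is a logarithm at $\pp$, then $n\in\Lambda$;
\item if $n\in\Lambda$ and there is no logarithm at $\pp$, then all parabolic elements of the projective monodromy group have the same fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
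Fix branches of the algebraic functions of $n$ for large real $n$. For all such $n$ the map \eqref{tr} is defined and bijective, and the orders of $\phi,A,B$ at a chosen place above $\pp$ do not depend on $n$. The vector $(y,y')$ is obtained from $(Y(\phi),Y'(\phi))$ by multiplying by a scalar function and by an invertible algebraic matrix.

Kummer's equation cannot occur. Indeed, near a pole of $\phi$ the quotient of the norms of two solution vectors would grow exponentially in some sector, which is impossible for a Fuchsian equation. So we have a Gauss equation, and the two projective monodromy groups have conjugate subgroups of finite index. Moreover, a fixed power of the local monodromy at $\pp$ is projectively conjugate to a fixed power of the local monodromy at $\phi(\pp)$.

The quotient of the eigenvalues of the former depends on $n$. Hence $\phi(\pp)\in\{0,1,\infty\}$. Comparing these quotients and using continuity in $n$, we see that the difference $\delta(n)$ of the exponents at $\phi(\pp)$ is a nonconstant affine function of $n$. Take $\Lambda=\delta^{-1}(\ZZ)$.

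There is a logarithm at $\pp$ if and only if there is one at $\phi(\pp)$, and this gives (1). Under the hypothesis of (2), the local monodromy at $\phi(\pp)$ is scalar. Since the Gauss equation has only three singular points, its projective monodromy group is then cyclic. The group of \eqref{fam} therefore has an abelian subgroup of finite index, and (2) follows.
\end{proof}

\subsection{Theta functions}
We follow the notation of \cite[Chs.~20 and 22]{DLMF}. The theta functions with nome $q=e^{i\pi\tau}$ are $\theta_j(\xi)$, and
$$
k=\theta_2^2(0)/\theta_3^2(0),\qquad k'=\theta_4^2(0)/\theta_3^2(0).
$$
If $k=\sin\vartheta$ and $k'=\cos\vartheta$, the formula $q\,dk/dq=\frac12k\theta_4^4(0)$ gives
\begin{equation}\label{dth}
q\frac{d\vartheta}{dq}=\frac12\theta_2^2(0)\theta_4^2(0)=2q^{1/2}\,\Xi(q),\qquad \Xi(q)=\prod_{j\ge1}(1-q^{4j})^4(1-q^{2j-1})^4 .
\end{equation}
For $0<\gamma<1$ and $0<t<\pi/2$ we write
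$$
\varrho_\gamma(t)=\sin t\cos t\,\sd^2\big(\gamma K(\sin t),\sin t\big).
$$
For rational $\gamma$ this is an algebraic function of $\cos t$.

\begin{lemma}\label{lrho}
\begin{enumerate}
\item If $0<q<1$ and $k(q)=\cos t$, then
$$
\varrho_\gamma(t)=q^{1/2-\gamma}\left(\frac{\sum_{j\in\ZZ}(-1)^jq^{j^2-j+\gamma j}}{\sum_{j\in\ZZ}q^{j^2+\gamma j}}\right)^2 .
$$
\item The function $\varrho_\gamma(t)/t$ is even, holomorphic and nonzero near $t=0$.
\item The continuation of $\varrho_\gamma$ along the imaginary axis is
$$
\varrho_\gamma(i\eta)=i\left(\frac{1-Q^\gamma}{1+Q^\gamma}\prod_{j\ge1}\frac{(1-Q^{2j+\gamma})(1-Q^{2j-\gamma})}{(1+Q^{2j+\gamma})(1+Q^{2j-\gamma})}\right)^2,\qquad \eta>0,
$$
where $Q$ is the nome of the modulus $1/\cosh\eta$. Near $\eta=+\infty$, $Q$ is a holomorphic function of $e^{-2\eta}$ with a simple zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The right hand side of (1) is the value of $-\theta_1^2/\theta_3^2$ at $\pi\gamma\tau/2$, that is, $-kk'\sd^2(i\gamma K',k)$. By Jacobi's imaginary transformation this equals $kk'\sd^2(\gamma K',k')$.

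Statement (2) holds because $K$ and $\sd$ are holomorphic in the square of the modulus, and $\sd(\gamma K(0),0)=\sin(\pi\gamma/2)$.

The transformation for an imaginary modulus gives $\varrho_\gamma(i\eta)=i\kappa\sn^2(\gamma K(\kappa),\kappa)$ with $\kappa=\tanh\eta$. By the imaginary transformation, $\kappa\sn^2(\gamma K(\kappa),\kappa)$ is the value of $-\theta_1^2(\xi)/\theta_2^2(\xi)$ for the nome $Q$ and $e^{2i\xi}=Q^\gamma$. The product formulas for $\theta_1$ and $\theta_2$ give (3).
\end{proof}

\section{Constructing Laurent polynomials which are eigenfunctions of a Heun operator}
In this Section and the next, $n$ is a parameter which need not be an integer. We write
$$
\lambda(n)=n(n+\tfrac12),\qquad D=x\partial,\qquad u=x+\frac1x,\qquad v=x-\frac1x .
$$
Every Laurent polynomial has the form $f(u)+g(u)v$, with polynomials $f$ and $g$. All the calculations below use only the rules
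\begin{equation}\label{rules}
v^2=u^2-4,\qquad D(f+gv)=ug+(u^2-4)g'+f'v .
\end{equation}
Put $A_2=3u-10$ and $A_0=3(u-2)$, and define the first order operators
$$
\A_\pm=A_2D+\tfrac32v\pm2,\qquad \B b=\A_-(A_0b)+A_0\A_+b .
$$
The equation $Ty=\lambda(n)y$ is then
\begin{equation}\label{En}
\A_-Dy=\lambda(n)A_0y .
\end{equation}
We also need the Laurent polynomials
\begin{align*}
b_0&=(3u+2)v,& S_0&=3u^3-6u^2-12u+\tfrac{88}9,\\
b_1&=9u^2+10u-8-4v,& S_1&=-6u^2+24u+\tfrac{136}3+3(u-2)(3u+2)v .
\end{align*}

\begin{definition}
For $n>-1/2$, set $\mu=n+7/4$, $m=8\mu^2-5$ and
\begin{gather*}
b=mb_0+b_1,\qquad S=6\mu(mS_0+S_1)-\frac{90}\mu,\\
a=\tfrac12(S-\A_+b),\qquad d=\tfrac12(S+\A_+b).
\end{gather*}
The ladder operator is $L_n=a+A_2bD$. The Laurent polynomials $p_n$, $n\in\sigma$, are defined by
\begin{equation}\label{defp}
p_0=1,\qquad p_1=3x-2-\frac9x,\qquad p_{n+3}=L_np_n .
\end{equation}
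\end{definition}

\begin{lemma}\label{ids}
We have $DS=6\mu A_0b$ and
\begin{equation}\label{key}
\left(2\mu^2+\tfrac{35}8\right)\B b-\A_-D\A_+b=6\mu A_0S .
\end{equation}
\end{lemma}

\begin{proof}
The rules \eqref{rules} give $DS_j=A_0b_j$ for $j=0,1$, which proves the first identity. They also give, successively,
\begin{align*}
\A_+b_0&=\tfrac{45}2u^3-51u^2-74u+108+(6u+4)v,\\
D\A_+b_0&=12u^2+4u-24+\left(\tfrac{135}2u^2-102u-74\right)v,\\
\A_-D\A_+b_0&=A_0\left(\tfrac{945}4u^3-\tfrac{915}2u^2-1029u+598\right)-(45u^2+18u-72)v,\\
\B b_0&=A_0(54u^3-108u^2-216u+176),\\[4pt]
\A_+b_1&=60u+8+\left(\tfrac{135}2u^2-135u-120\right)v,\\
D\A_+b_1&=\tfrac{405}2u^3-270u^2-660u+540+60v,\\
\A_-D\A_+b_1&=A_0(-135u^2+240)+\left(\tfrac{8505}4u^3-8100u^2+2430u+7290\right)v,\\
\B b_1&=A_0(-48u^2+96u+128)+(486u^3-1800u^2+576u+1584)v .
\end{align*}
Write $\mathcal C=\frac{35}8\B-\A_-D\A_+$ and
$$
Z=A_0(-15u^2+84u+172)+(45u^2+18u-72)v.
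$$
The formulas above show that
$$
\B b_0=18A_0S_0,\quad \B b_1=18A_0S_1-4Z,\quad \mathcal Cb_0=Z,\quad \mathcal Cb_1=5Z-540A_0 .
$$
The left hand side of \eqref{key} is therefore
$$
36\mu^2A_0(mS_0+S_1)+(m+5-8\mu^2)Z-540A_0=6\mu A_0S .\qedhere
$$
\end{proof}

The function $A_2$ vanishes at $x=3$ and $x=1/3$, where $u=10/3$ and $v=\pm8/3$. At these points
$$
b=(12m-4)v+\tfrac{376}3,\quad \A_+b=(\tfrac32v+2)b,\quad mS_0+S_1=\tfrac{128}9m+\tfrac{176}3+48v .
$$
It follows that
\begin{equation}\label{ends}
\begin{aligned}
a(3)&=\frac{16(2n+1)(2n+3)(8n+5)(8n+17)}{3(4n+7)},\\
a(1/3)&=\frac{16(2n+1)(2n+3)(8n+11)(8n+23)}{3(4n+7)},\\
d(3)&=\frac{64(n+2)(n+3)(8n+11)(8n+23)}{3(4n+7)} .
\end{aligned}
\end{equation}

\begin{theorem}\label{th3}
For $n>-1/2$, the operator $L_n$ maps the solutions of $Ty=\lambda(n)y$ bijectively onto those of $Ty=\lambda(n+3)y$, and it multiplies Wronskians by the constant $\delta_n=a(3)d(3)>0$. For $n\in\sigma$ we have $Tp_n=\lambda(n)p_n$, and the extreme powers in $p_n$ are $x^n$ and $x^{-n}$.
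\end{theorem}

\begin{proof}
Write $\lambda=\lambda(n)$ and $\tilde\lambda=\lambda(n+3)$, so that $\tilde\lambda-\lambda=6\mu$ and $\tilde\lambda+\lambda=2\mu^2+35/8$. Let $y$ solve \eqref{En}, and put $\tilde y=L_ny$ and $c=Da+\lambda A_0b$. Using \eqref{En} and $DA_2=3v$, we get
\begin{align*}
D\tilde y&=cy+d\,Dy,\\
\A_-D\tilde y&=(\A_-c+\lambda A_0d)y+A_2(c+Dd)Dy .
\end{align*}
The first identity of Lemma \ref{ids} gives
$$
c+Dd=\tilde\lambda A_0b,\qquad 2c=(\lambda+\tilde\lambda)A_0b-D\A_+b.
$$
Hence, by \eqref{key},
$$
2(\A_-c+\lambda A_0d-\tilde\lambda A_0a)=(\lambda+\tilde\lambda)\B b-\A_-D\A_+b-6\mu A_0S=0 .
$$
This shows that $\A_-D\tilde y=\tilde\lambda A_0\tilde y$.

Wronskians are multiplied by $ad-A_2bc$. This factor is constant, because the first order equation for the Wronskian of \eqref{En} does not involve $n$. Its value at $x=3$ is $\delta_n$, which is positive by \eqref{ends}.

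Finally, we have
\begin{equation}\label{mon}
(\A_-D-\lambda(n)A_0)x^j=e_+(j)x^{j+1}+e_0(j)x^j+e_-(j)x^{j-1},
\end{equation}
where
$$
e_\pm(j)=3(j\mp n)\left(j\pm n\pm\tfrac12\right),\qquad e_0(j)=6\lambda(n)-10j^2-2j .
$$
From \eqref{mon} one checks that $p_0$ and $p_1$ are eigenfunctions. Hence every $p_n$, $n\in\sigma$, is a nonzero eigenfunction. Its highest and lowest exponents are integer zeros of $e_+$ and $e_-$, respectively, so they are $n$ and $-n$.
\end{proof}

\section{Exceptional Heun Laurent polynomials}
The equation $Ty=\lambda y$ can be written as $-(Py')'=\lambda wy$, with $w$ as in \eqref{w} and
$$
P(x)=x^{1/2}(3x-1)^{3/4}(3-x)^{1/4}.
$$
Its exponents are $0,1/4$ at $x=1/3$ and $0,3/4$ at $x=3$. At each of these points, a solution satisfies $Py'=0$ if and only if it is holomorphic there.

\begin{theorem}\label{th41}
The Laurent polynomials $p_n$, $n\in\sigma$, form a complete orthogonal system in $L^2(w)$.
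\end{theorem}

\begin{proof}
We apply Lemma \ref{weyl} in $(1/3,3)$, with $Py'=0$ at both endpoints. The substitution $\cos\varphi=\sqrt3(x+1)/(4\sqrt x)$ maps each of the intervals $(1/3,1)$ and $(1,3)$ onto $0<\varphi<\pi/6$, and
$$
\sqrt{w/P}\,dx=\frac{\sqrt3\,|x-1|\,dx}{x\sqrt{(3x-1)(3-x)}}=2|d\varphi| .
$$
So $\int\sqrt{w/P}\,dx=2\pi/3$. Let $\Sigma$ be the set of real numbers $n\ge0$ for which $\lambda(n)$ is an eigenvalue. Then $\#(\Sigma\cap[0,X])\sim2X/3$.

The operator $L_n$ is injective on solutions, and its coefficients are holomorphic in $[1/3,3]$. Hence $\Sigma+3\subset\Sigma$. Also $\sigma\subset\Sigma$, and $\sigma$ already has density $2/3$. An element of $\Sigma\setminus\sigma$ would generate a further progression of density $1/3$. Therefore $\Sigma=\sigma$, and the $p_n$ are all the eigenfunctions.
\end{proof}

\begin{corollary}
For $n\in\sigma$, the norms in $L^2(w)$ satisfy
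$$
(4n+13)\Vert p_{n+3}\Vert^2=(4n+1)\,\delta_n\Vert p_n\Vert^2 .
$$
\end{corollary}

\begin{proof}
Let $y_-$ and $y_+$ be the solutions which are holomorphic and equal to $1$ at $1/3$ and $3$, respectively. Put $\Delta(\lambda)=P(y_-y_+'-y_-'y_+)$. Lagrange's identity gives $\Delta'(\lambda)=\int y_-y_+w\,dx$, so that $\Vert p_n\Vert^2=p_n(1/3)p_n(3)\Delta'(\lambda(n))$. By Theorem \ref{th3},
$$
a(1/3)a(3)\Delta(\lambda(n+3))=\delta_n\Delta(\lambda(n)).
$$
Now differentiate with respect to $n$ at a point of $\sigma$, and use that $p_{n+3}=ap_n$ at both endpoints.
\end{proof}

The next result completes the proof of Theorem \ref{main}.

\begin{theorem}
The equation $Ty=\lambda(n)y$ is not of hypergeometric type.
\end{theorem}

\begin{proof}
The exponents at $0$ are $-n$ and $n+1/2$. At infinity the leading powers are $x^n$ and $x^{-n-1/2}$. We apply the Frobenius method, using \eqref{mon}, to three values of $n$.

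For $n=-1/4$ the exponents at $0$ coincide, so there is a logarithm. For $n=1/4$ they differ by one and the obstruction is $e_0(-1/4)=1$, so there is again a logarithm. For $n=3/4$ the exponents differ by two both at $0$ and at $\infty$. The respective obstructions are
\begin{align*}
e_0(-\tfrac34)e_0(\tfrac14)-e_+(-\tfrac34)e_-(\tfrac14)&=\tfrac32\cdot\tfrac92-\tfrac{27}4=0,\\
e_0(\tfrac34)e_0(-\tfrac14)-e_-(\tfrac34)e_+(-\tfrac14)&=-\tfrac32\cdot\tfrac{11}2-\tfrac{27}4=-15 .
\end{align*}
So there is no logarithm at $0$, but there is one at $\infty$. By Theorem \ref{th3}, all these statements remain true when $n$ is increased by $3j$, $j\in\NN$.

Assume that the equation is of hypergeometric type, and apply Lemma \ref{test} at $x=0$. For large $j$ the progression $\Lambda$ contains $3j-1/4$ and $3j+1/4$. Hence it contains $n=3j+3/4$. For this $n$ all the conjugates of the parabolic element at infinity have the same fixed point, and so the monodromy is reducible.

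There is then a solution $x^{e}(3x-1)^{e_1}(3-x)^{e_2}g(x)$, where $g$ is a polynomial, $e\in\frac14+\ZZ$, $e_1\in\{0,\frac14\}$ and $e_2\in\{0,\frac34\}$. Its leading power at infinity lies in $\frac34+\ZZ$. This forces $e_1+e_2\in\frac12+\ZZ$, which is impossible.
\end{proof}

\section{Constructing modular functions which are eigenfunctions of second order differential operators}
From now on $N\ge4$ is an even integer and $\nu=1/N$. For $|h|<1$ we put $q=h^N$ and $q^{1/2}=h^{N/2}$. Then $k$, $k'$ and $\vartheta$ are holomorphic functions of $h$, with $\vartheta(0)=0$. Define
$$
f_1(\xi)=\sum_{j\in\ZZ}q^{j^2}h^je^{i(2j+\nu)\xi},\qquad
f_2(\xi)=\sum_{j\in\ZZ}(-1)^jq^{j^2-j}h^je^{i(2j+\nu-1)\xi}.
$$
By the triple product identity, $f_1(0)$ and $f_2(0)$ do not vanish for $|h|<1$. In this Section $\sn,\cn,\dn$ have argument $\theta_3^2(0)\xi$ and modulus $k$, and we write
$$
\zeta=\frac{i\sn}{1+\cn},\qquad z=\zeta^2=\frac{\cn-1}{\cn+1}.
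$$
The function $\zeta$ is a local coordinate at $\xi=0$.

\begin{definition}
Let $F$ be the column vector with entries
$$
F_l(\xi)=\frac{f_l(\xi)\theta_3(0)}{f_l(0)\theta_3(\xi)},\qquad l=1,2,
$$
and expand it as $F=\sum_{n\ge0}Y_n(h)\zeta^n$. We denote the second entry of $Y_n$ by $M_n^N$.
\end{definition}

The vectors $Y_n$ are holomorphic for $|h|<1$. They are real for real $h$, because $F$ and $\zeta$ are then real for imaginary $\xi$. For $h=0$ we have $F_2=\big((1-\zeta)/(1+\zeta)\big)^{1-\nu}$, so that $(-1)^nM_n^N(0)>0$.

We also introduce
$$
\rho=h^{N/2-1}\frac{f_2(0)^2}{f_1(0)^2},\qquad J=\begin{pmatrix}0&\rho\\-1/\rho&0\end{pmatrix}.
$$
With $\vartheta'=d\vartheta/dh$, formula \eqref{dth} gives
\begin{equation}\label{PN}
P_N:=\frac\rho{\vartheta'}=\frac{f_2(0)^2}{2N\,\Xi(q)f_1(0)^2},\qquad
w_N:=\rho\vartheta'=2Nh^{N-2}\,\Xi(q)\frac{f_2(0)^2}{f_1(0)^2}.
\end{equation}
Both functions are holomorphic in the unit disc, and $P_N$ has no zeros there. In $(-1,1)$ we have $P_N>0$ and, because $N$ is even, $w_N>0$ for $h\ne0$.

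\begin{theorem}\label{th5}
The entries of $Y_n$ are algebraic functions of $k$, and $Y_n$ solves the system
\begin{equation}\label{dirac}
\frac{dY}{d\vartheta}=nJY .
\end{equation}
Consequently $y=M_n^N$ solves
\begin{equation}\label{SLN}
-\frac{d}{dh}\left(P_N\frac{dy}{dh}\right)=n^2w_Ny .
\end{equation}
\end{theorem}

\begin{proof}
By analytic continuation we may assume that $0<h<1$. Write $E=\operatorname{diag}(1,-1)$. Shifting the index in the series, we get
\begin{equation}\label{qp}
F(\xi+\pi)=e^{i\pi\nu}EF(\xi),\qquad F(\xi+\pi\tau)=EF(\xi).
\end{equation}
Both translations change $\cn$ into $-\cn$, and hence $z$ into $1/z$.

Modulo $\pi\ZZ+\pi\tau\ZZ$, each $F_l$ has one simple pole, at $(\pi+\pi\tau)/2$, and one simple zero. The zero is $(\pi+\pi\tau-\pi\nu\tau)/2$ for $F_1$ and $-\pi\nu\tau/2$ for $F_2$. Thus $F_l^{2N}$ is an elliptic function, equal to $1$ at the origin, whose divisor consists of points of finite order. It is therefore a rational function of $\sn,\cn,\dn$ with coefficients algebraic in $k$. Since the Taylor coefficients of $\sn,\cn,\dn$ with respect to $\zeta$ are polynomials in $k$, the first assertion follows.

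The function $z$ is even and has order two for the lattice $\Gamma$ generated by $\pi\pm\pi\tau$. Its critical points are the half periods $0$, $\pi$ and $\xi_\pm=(\pi\mp\pi\tau)/2$. Since $\cn=\pm ik'/k$ at $\xi_\pm$, the critical values are $0$, $\infty$ and $e^{\pm2i\vartheta}$. Substituting $e^{i\xi_+}=iq^{-1/2}$ in the series, we find
$$
f_1(\xi_+)=e^{i\nu\xi_+}f_2(0),\qquad f_2(\xi_+)=-ie^{i\nu\xi_+}q^{-1/2}h\,f_1(0).
$$
Together with \eqref{qp}, this shows that the residue of $F$ at $\xi_\pm$ is proportional to the vector $r_\pm=(\pm i\rho,1)^T$. Notice that $Jr_\pm=\mp ir_\pm$.

Consider now $G=\partial_\vartheta F-J\zeta\partial_\zeta F$, where $\partial_\vartheta$ is taken with $z$ fixed. The multipliers in \eqref{qp} do not depend on $\vartheta$, the map $z\to1/z$ reverses the sign of $\zeta\partial_\zeta$, and $JE=-EJ$. Hence $G$ also satisfies \eqref{qp}. It is holomorphic at $\xi=0$, and it vanishes there because $F(0)=(1,1)^T$ for all $h$. Its only possible poles are the poles of $F$.

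Near $\xi_\pm$ we use the local coordinate $\epsilon=(\log z\mp2i\vartheta)^{1/2}$. Then
$$
G=\partial_\vartheta F\big|_{\epsilon}-(J\pm i)\,\epsilon^{-1}\partial_\epsilon F .
$$
Here $\epsilon^{-1}\partial_\epsilon F$ is a multiple of $\epsilon^{-3}r_\pm$ plus $O(\epsilon^{-1})$, and $(J\pm i)r_\pm=0$. So the poles of $G$ are at most simple. Each quotient $G_l/F_l$ is then an elliptic function with at most one simple pole, and hence constant. It vanishes at the origin, so $G=0$.

Comparing coefficients of $\zeta^n$ gives \eqref{dirac}. Eliminating the first entry gives \eqref{SLN}.
\end{proof}

For any complex $n\ne0$, the system \eqref{dirac} is equivalent to \eqref{SLN}, and its solutions are holomorphic for $|h|<1$. As in Section 3, there is a ladder operator.

\begin{lemma}\label{lad}
There is a $2\times2$ matrix $\mathcal L_n$, rational in $n$, whose entries are meromorphic for $|h|<1$ and algebraic in $k$, with the following property. For $n\ne0,-1,-2$, it maps the solutions of \eqref{dirac} bijectively onto the solutions of the same system with $n+2$ in place of $n$.
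\end{lemma}

\begin{proof}
Take again $0<h<1$, and let $\Phi$ be the matrix with columns $F(\xi)$ and $F(-\xi)$. Its determinant is odd and elliptic for $\Gamma$. It is not identically zero, because the set of poles of $F_1/F_2$ is not symmetric. Being odd, it vanishes at $0$ and $\pi$ and has at most simple poles at $\xi_\pm$. So all these zeros and poles are simple, and there are no others.

The matrix $C=(\zeta\partial_\zeta\Phi)\Phi^{-1}$ is even and elliptic for $\Gamma$, and hence it is a rational function $C(z)$. At a half period take the local coordinate $\epsilon$ equal to $\zeta$, $1/\zeta$ or $(\log z\mp2i\vartheta)^{1/2}$, and separate $F$ into its even and odd parts. Up to a constant right factor we obtain
$$
\Phi=H(\epsilon^2)\operatorname{diag}(1,\epsilon)\ \text{ at $0$ and $\pi$},\qquad
\Phi=H(\epsilon^2)\operatorname{diag}(1,\epsilon^{-1})\ \text{ at $\xi_\pm$},
$$
where $H$ is holomorphic. The order of $\det\Phi$ shows that $H(0)$ is invertible. Hence $C(0)$ has eigenvalues $0,1$, and $C(\infty)$ has eigenvalues $0,-1$. The only poles of $C$ are simple poles at $e^{\pm2i\vartheta}$, and the ranges of the residues are spanned by $r_\pm$.

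Put $R=\cos2\vartheta+J\sin2\vartheta$, so that $Rr_\pm=e^{\mp2i\vartheta}r_\pm$. Then $(1-zR)C(z)$ has no finite poles, and therefore
$$
(1-zR)\,\zeta\partial_\zeta F=\big(C(0)-zRC(\infty)\big)F .
$$
Comparing coefficients we get $Y_{n+2}=\mathcal L_nY_n$ for $n\in\NN$, where
$$
\mathcal L_n=(n+2-C(0))^{-1}R\,(n-C(\infty)),\qquad \det\mathcal L_n=\frac n{n+2}.
$$
We also get $C(0)Y_0=0$ and $C(0)Y_1=Y_1$. The vectors $Y_0$ and $Y_1$ are independent. Hence $C(0)$ and $C(\infty)$ are rational expressions in the entries of $Y_0,\dots,Y_3$ and $R$. So the entries of $\mathcal L_n$ have the stated form.

It remains to prove that the matrix
$$
U_n=\partial_\vartheta\mathcal L_n+n\mathcal L_nJ-(n+2)J\mathcal L_n,
$$
which is rational in $n$, vanishes. By Theorem \ref{th5}, $U_nY_n=0$ for all $n\in\NN$, and $Y_n$ is a nonzero real vector. Suppose that $U_n\not\equiv0$ for some fixed $h$. Then the direction of $Y_n$ is a rational function of $n$ for large $n$, and so it has a real limit. Since $\mathcal L_n\to R$, this limit is an eigendirection of $R$. But $R$ is a real matrix with nonreal eigenvalues, a contradiction.
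\end{proof}

\section{Exceptional modular systems}
We pass to the variable $t=\int_h^1|\vartheta'|\,dh$, which runs over $(0,\pi)$ when $-1<h<1$. Then $|k|=|\cos t|$. Equation \eqref{SLN} becomes \eqref{eqt} with $\varrho=|\rho|$, and the measure $w_N\,dh$ becomes $\varrho\,dt$. Applying Lemma \ref{lrho}(1) for $h=q^\nu$ and for $h=-q^\nu$, we get
\begin{equation}\label{halves}
\varrho(t)=\varrho_\nu(t),\qquad \varrho(\pi-t)=\frac1{\varrho_{1-\nu}(t)},\qquad 0<t<\frac\pi2 .
\end{equation}
This is the function \eqref{varrho}, because $\sd(K-x,\kappa)=\cn(x,\kappa)/\kappa'$.

\begin{theorem}\label{th61}
The functions $M_n^N$, $n\ge1$, form a complete orthogonal system in $L^2((-1,1),w_N)$.
\end{theorem}

\begin{proof}
By \eqref{halves} and Lemma \ref{lrho}(2), both endpoints are regular singular points. The exponents are $0,0$ at $t=0$ and $0,2$ at $t=\pi$. For $n\ne0$ there is a logarithm at both points; at $t=\pi$ the Frobenius obstruction is $n^2$.

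Consider the Friedrichs realization of \eqref{eqt}, which is nonnegative. Its eigenfunctions are the solutions which are bounded at $t=0$ and vanish at $t=\pi$. There is no such solution for $n=0$. For $n\ne0$ they are precisely the solutions without logarithm at either endpoint.

Cut the interval at two points near the endpoints, imposing Dirichlet conditions there. This changes the resolvent by an operator of finite rank. In the variable $h$, Lemma \ref{weyl} applies to the middle piece. On each end piece the Liouville normal form is a bounded perturbation of a Bessel operator, of order $0$ or $1$. So the spectrum is discrete, and the set $\Sigma$ of square roots of the eigenvalues satisfies $\#(\Sigma\cap[0,X])\sim X$.

The functions $M_n^N$ are nonzero and algebraic in $k$, so they contain no logarithms. Hence $\Sigma$ contains all the positive integers. The entries of $\mathcal L_n$ are algebraic in $k$ as well, so $\mathcal L_n$ preserves the absence of logarithms, and $\Sigma+2\subset\Sigma$. If $\Sigma$ contained a number which is not an integer, its density would be at least $3/2$. Thus $\Sigma=\{1,2,\dots\}$, and the $M_n^N$ are all the eigenfunctions.
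\end{proof}

\begin{example}
Let $N=4$ and write $k=\sinh^2s$, where $s$ has the sign of $h$. The half argument formulas for the Jacobian functions give
$$
\rho=\tanh\frac s2\,\sqrt{\frac{1-\sinh s}{1+\sinh s}} .
$$
Equation \eqref{SLN} becomes
$$
-\frac d{ds}\left(\frac{1-\sinh s}{1+\cosh s}\,\frac{dy}{ds}\right)=4n^2\,\frac{\cosh s-1}{1+\sinh s}\,y,\qquad |\sinh s|<1 .
$$
In the variable $s$, the finite singularities of the system \eqref{dirac} are simple poles with nilpotent residues. An algebraic solution is therefore entire in $s$. The exponents at $e^s=0$ and $e^s=\infty$ are $\pm2n$. Hence $M_n^4$ is a Laurent polynomial in $e^s$. For instance,
$$
M_1^4=-\tfrac12(1+\sinh s)(1+2\cosh s+\sinh s).
$$
\end{example}

Since $\varrho$ is algebraic in $e^{it}$, equation \eqref{eqt} is a Fuchsian family of the form \eqref{fam} in the variable $x=e^{it}$. For $n\ne0$ it has the following property:
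\begin{equation}\label{par}
\text{all parabolic elements have the same fixed point}\iff n\in\ZZ .
\end{equation}
Indeed, if $n\notin\ZZ$ then $n^2$ is not an eigenvalue, so the parabolic elements at the two endpoints have different fixed points. If $n\in\ZZ$, the line spanned by the algebraic solution has a finite orbit, so every parabolic element fixes it.

\begin{theorem}\label{th62}
For every even $N\ge4$, equation \eqref{eqt} is not of hypergeometric type.
\end{theorem}

\begin{proof}
Let $\pp_1$ and $\pp_2$ be the places reached from the two halves of the interval along $t=i\eta$ and $\pi-t=i\eta$, as $\eta\to+\infty$. Near both of them the equation is
$$
y_{\eta\eta}+\frac{\varrho_\eta}\varrho\,y_\eta=n^2y .
$$
Put $\epsilon=e^{-2\eta/N}$. By \eqref{halves} and Lemma \ref{lrho}(3), $\varrho_\eta/\varrho$ is holomorphic in $\epsilon$. It has a zero of order exactly $1$ at $\pp_1$, and of order exactly $N-1$ at $\pp_2$. The exponents with respect to $\epsilon$ are $\pm nN/2$.

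The Frobenius method now shows that there is a logarithm at $\pp_1$ for $n=\nu$, and a logarithm at $\pp_2$ for $n=\pm(1-\nu)$. Since $N-1>1$, there is no logarithm at $\pp_2$ for $n=\nu$. By Lemma \ref{lad}, the same holds when $n$ is increased by $2j$, $j\in\NN$.

Assume that the equation is of hypergeometric type, and apply Lemma \ref{test} at $\pp_2$. For large $j$ the progression $\Lambda$ contains $2j+1\pm\nu$. Hence it contains $2j+1+\nu+2\nu\ZZ$. As $N$ is even, this set contains $n=2j+\nu$. For this $n$, part (2) of Lemma \ref{test} contradicts \eqref{par}.
\end{proof}

We finally show that no finite number of these equations generates all the others.

\begin{corollary}\label{cor6}
Fix an even $N'\ge4$. For only finitely many $N$ can equation \eqref{eqt} be obtained, by a transformation of the form \eqref{tr}, from the equation with parameters $N'$ and $n'$, where $n'$ is an algebraic function of $n$.
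\end{corollary}

\begin{proof}
We argue as in Lemma \ref{test}. The place $\pp_1$ is sent to a place $\pp'$ at which the difference of the exponents is a nonconstant affine function of $n$. The exponents of the second equation depend on $n'$ only at the zeros and poles of $e^{it}$. If $e^{it}$ and $\varrho$ have orders $\alpha$ and $\beta$ at $\pp'$, this difference is $(\beta^2+4\alpha^2n'^2)^{1/2}$. Hence $n'$ is an affine function of $n$ up to $O(1/n)$.

By \eqref{par}, for large real $n$ we have $n'\in\ZZ$ if and only if $n\in\ZZ$. The second differences of $n'$ along the integers are therefore eventually zero. It follows that $n'$ is affine, that $\beta=0$, and that $n'\mp n$ is an integer for one choice of sign.

There is a logarithm at $\pp_1$ for $n=2j+1/N$. So for large $j$ there is one at $\pp'$, and $2\alpha n'\in\ZZ$. Thus $N$ divides $2\alpha$, and the nonzero integer $\alpha$ is bounded in terms of $N'$.
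\end{proof}

\bigskip\noindent
\textit{Mathematics Subject Classification}: 42C05, 33E30, 34B24, 34M35, 33E05.

\noindent
\textit{Key words and phrases}: Exceptional orthogonal polynomials. Laurent polynomials. Heun equation. Darboux transforms. Ladder operators. Theta functions.

\end{document}
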